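\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\DeclareMathOperator*{\argmax}{arg\,max}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\RR{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\varepsilon}

\title{Contracting with discretionary bonuses: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a principal who may pay a risk averse agent finitely many bonuses, at times of her choice, before a fixed horizon. Alvarez, Ekren and Huang characterized her value function by a recursive system of HJB variational inequalities, and deduced its concavity and a formula for the optimal bonus. We give a short, self-contained proof of their theorem. Averaging a supersolution over two symmetries of the equation makes it smooth, and this one fact yields concavity, verification, the subsolution property and comparison. The proof does not need their additional assumptions on risk aversion and on the cost of effort. It also gives uniqueness in a larger class, defined by a decay condition that cannot be omitted.
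\end{abstract}

\section{Introduction}

In a moral hazard problem, a principal (she) pays an agent (he) for effort that she cannot observe. In continuous time, she can treat the utility promised to him as a state variable, and her problem becomes one of stochastic control. This control problem is often awkward. The volatility is unbounded and may vanish, limited liability constrains the state, and each bonus makes the state jump.

Continuous-time contracting goes back to \cite{HM}. The promised-utility method is due to \cite{San}, with rigorous and more general treatments in \cite{CPT} and \cite{PT}. Lump-sum payments at fixed dates are studied in \cite{ABEH}. For a single terminal payment under limited liability, \cite{BDV} use a time change to obtain a classical solution in the Holmstr\"om--Milgrom model.

Our subject is the model of Alvarez, Ekren and Huang \cite{AEH}, where the payment dates are stopping times. Their main result, \cite[Theorem 2]{AEH}, identifies the second-best value as the unique viscosity solution of a system of variational inequalities. Their proof, the only one we know, starts from a three-parameter barrier and an auxiliary problem with an open state constraint. It then uses the weak dynamic programming principles of \cite{BT,BN12}, a measurable selection, a separate viscosity analysis at the terminal time, and two comparison theorems based on doubling of variables and Ishii's lemma.

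We prove the theorem without any of these ingredients. Our tools are It\^o's formula, standard martingale inequalities and the Gaussian kernel. There are three steps.
\begin{enumerate}[label=\roman*)]
\item After discounting, the dynamics do not depend on the state, so a control can be moved from one initial point to another. This shows directly that the value function is continuous and is a supersolution.
\item A supersolution solves a family of \emph{linear} inequalities, all invariant under the same two-parameter family of transformations. Averaging over these transformations produces smooth solutions of the inequalities.
\item Inserting the averages in It\^o's formula gives a verification inequality, and with it the subsolution property. Using them as test functions gives comparison. They are also concave.
\end{enumerate}
The argument treats the problems with and without bonuses at the same time, and does not depend on which party is more impatient.

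The ideas behind ii) and iii) are not new. Mollification of viscosity supersolutions is used in \cite{Ish} for linear equations and in \cite{Kry,BJ} for Bellman equations, and \cite{FV} represent a value function as an envelope of smooth functions satisfying the HJB inequality. The closest work in method is \cite{BN16}, which derives dynamic programming for target games from verification against regularized supersolutions. Other routes around dynamic programming are given in \cite{BS} and, for impulse control, in \cite{BCS}. Smooth concave supersolutions of a principal's equation appear in \cite{EN}. At the boundary we use that the drift is dominated by the volatility; the role of such conditions is explained in \cite{BEI,BDE}. Our contribution is to assemble these ideas into an elementary proof for the bonus problem, where exact symmetries make any perturbation of the coefficients unnecessary.

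Section \ref{sec:model} recalls the model. Section \ref{sec:sb} states the control problem and the results. Appendix \ref{app:main} proves the theorem, and Appendix \ref{app:ex} shows that uniqueness needs a condition at infinity.

\section{The principal-agent model}\label{sec:model}

We keep the setting of \cite{AEH}. Up to a horizon $T>0$, the agent chooses the drift $a\in[0,\bar a]$ of an output process with volatility $\sigma>0$. The principal pays $N\ge1$ bonuses, possibly of size zero, and makes a final payment at $T$. The remaining data are the following.
\begin{itemize}
\item The agent and the principal discount at rates $r>0$ and $\rho>0$, respectively.
\item Delivering utility $\eta\geq 0$ costs the principal $\eta^\gamma$ as a final payment and $(1+k)\eta^\gamma$ as a bonus, where $\gamma>1$ and $k>0$.
\item The cost of effort $h$ is increasing, strictly convex and $C^1$, with $h(0)=0$.
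\end{itemize}
Nothing else is assumed. The agent's response to a sensitivity $z\in\RR$ is the unique maximizer $\hat a(z)$ of $za-h(a)$ over $[0,\bar a]$. The function $\hat a$ is continuous and, with $\bar z:=h'(\bar a)$,
\begin{equation}\label{ahat}
\hat a=0\text{ on }(-\infty,0],\qquad \hat a=\bar a\text{ on }[\bar z,\infty),\qquad 0\le h(\hat a(z))\le\bar a|z|.
\end{equation}
The last inequality holds because $\hat a(z)$ does at least as well as $a=0$.

\section{The second-best problem}\label{sec:sb}

\subsection{The principal's problem}

The theorem concerns the following control problem, to which \cite[Section 4.1]{AEH} reduces the contracting problem. Let $B$ be a Brownian motion with augmented filtration $\FF$. Fix $(t,y)\in[0,T)\times[0,\infty)$ and $n\in\{0,\dots,N\}$. A control $\nu$ with $n$ bonuses consists of a predictable process $Z$, stopping times $t\le\tau_1\le\dots\le\tau_n<T$, and $\mathcal F_{\tau_i}$-measurable amounts $\eta_i\ge0$. The promised utility is
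\[
Y_s=y+\int_t^s r\big(Y_u+h(\hat a(Z_u))\big)\dd u+\int_t^s r\sigma Z_u\dd B_u-\sum_{i=1}^n\eta_i\mathbf 1_{\{\tau_i\le s\}}.
\]
The control is admissible if $Y\ge0$ on $[t,T]$ and $\EE[(\int_t^TZ_s^2\dd s)^{p/2}]<\infty$ for some $p>2\vee\gamma$. By the Burkholder--Davis--Gundy inequality, $\sup_sY_s$ and the $\eta_i$ then belong to $L^p$. The value function, denoted by $V^{p,n}$ in \cite{AEH}, is the supremum over admissible controls
\[
V^n(t,y):=\sup_\nu\EE\bigg[\int_t^T\rho e^{-\rho(s-t)}\hat a(Z_s)\dd s-(1+k)\sum_{i=1}^ne^{-\rho(\tau_i-t)}\eta_i^\gamma-e^{-\rho(T-t)}Y_T^\gamma\bigg].
\]

\subsection{Main result for the second-best problem}

Put $q:=1/(\gamma-1)$ and
\begin{align*}
\mathcal Gv&:=\rho v-ryv_y-\sup_{z\ge0}\Big\{rh(\hat a(z))v_y+\rho\hat a(z)+\tfrac12r^2\sigma^2z^2v_{yy}\Big\},\\
\cM v(t,y)&:=\sup_{0\le\eta\le y}\big\{v(t,y-\eta)-(1+k)\eta^\gamma\big\},\qquad
g^n(y):=-\big(1+n(1+k)^{-q}\big)^{-1/q}y^\gamma.
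\end{align*}
With the convention $\cM v^{-1}=-\infty$, the system is, for $n\in\{0,\dots,N\}$,
\begin{gather}
\min\big\{-v^n_t+\mathcal Gv^n,\ v^n-\cM v^{n-1},\ -v^n_{yy}\big\}=0,\label{vi}\\
v^n(T,y)=g^n(y),\qquad v^n(t,0)=0.\label{bc}
\end{gather}
A family $(v^n)_{n=0}^N$ of continuous functions on $[0,T]\times[0,\infty)$ is a viscosity subsolution (supersolution) of \eqref{vi} if the following holds. Whenever a smooth $\varphi$ touches $v^n$ locally from above (below) at a point of $[0,T)\times(0,\infty)$, the left side of \eqref{vi}, computed there with the derivatives of $\varphi$, is $\le0$ ($\ge0$). A solution is both. We set $V^n(T,\cdot):=g^n$.

\begin{theorem}\label{main}\hfill
\begin{enumerate}
\item $(V^n)_{n=0}^N$ is the unique continuous viscosity solution of \eqref{vi}--\eqref{bc} such that
\begin{equation}\label{decay}
\lim_{y\to\infty}v^N(0,y)/y=-\infty.
\end{equation}
\item $V^n(t,\cdot)$ is concave for every $t$ and $n$.
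\item Let $n\ge1$, $t<T$ and $y>0$. The supremum defining $\cM V^{n-1}(t,y)$ is attained at exactly one point $\eta^{n,*}(t,y)$. With $\partial_y^+$ denoting the right derivative,
\begin{equation}\label{eta}
\eta^{n,*}(t,y)=\inf\big\{\eta\in[0,y]:\partial_y^+V^{n-1}(t,y-\eta)>-\gamma(1+k)\eta^{\gamma-1}\big\}<y.
\end{equation}
Under any optimal control, almost surely, a bonus paid from such a state $(t,y)$ with $n$ bonuses available equals $\eta^{n,*}(t,y)$, and $(t,y)$ lies in the intervention region $\{V^n=\cM V^{n-1}\}$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{nonunique}
If $h'(0)>0$, then \eqref{vi}--\eqref{bc} has a continuous viscosity solution of polynomial growth that differs from $(V^n)_{n=0}^N$.
\end{proposition}

\begin{remark}\hfill
\begin{enumerate}[label=\roman*)]
\item In \cite[Theorem 2]{AEH} it is also assumed that $\gamma>2$, $h\in C^3$, $h'$ is convex, $h'(0)>0$ and $h''(0)>0$.
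\item The statement in \cite{AEH} does not name a uniqueness class. Its comparison results \cite[Lemmas 6 and 7]{AEH} assume two-sided bounds under which $v^n(t,y)+a_n(t)y^\gamma$ is bounded, for explicit $a_n(t)>0$. These bounds imply \eqref{decay}, so Theorem \ref{main} contains the result proved there. By Proposition \ref{nonunique}, uniqueness is false if no class is imposed.
\item One may instead require continuity only for $t<T$, and $v^n(T-,y)=g^n(y)$ for each $y$. This gives the same solutions. Indeed, by Lemma \ref{smooth}, $v^n(t,\cdot)$ is concave, so the convergence is locally uniform in $y>0$. By the same lemma, $e^{-\rho t}v^n(t,e^{rt}x)$ is monotone in $t$, and Dini's theorem gives continuity up to $T$.
\end{enumerate}
\end{remark}

\appendix
\section{Proof of Theorem \ref{main}}\label{app:main}

We work throughout in discounted variables: $x=e^{-rt}y$, $X_s=e^{-rs}Y_s$ and $\xi_i=e^{-r\tau_i}\eta_i$. Define
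\begin{gather*}
b(s,z):=re^{-rs}h(\hat a(z)),\qquad \sigma_s:=r\sigma e^{-rs},\qquad f(s,z):=\rho e^{-\rho s}\hat a(z),\\
c(s):=(1+k)e^{(r\gamma-\rho)s},\qquad c_*:=e^{(r\gamma-\rho)T},\qquad \bar b:=rh(\bar a).
\end{gather*}
The state and the payoff, discounted to time $0$, become
\begin{gather*}
X_s=x+\int_t^sb(u,Z_u)\dd u+\int_t^s\sigma_uZ_u\dd B_u-\sum_{i=1}^n\xi_i\mathbf 1_{\{\tau_i\le s\}},\\
J(\nu)=\EE\Big[\int_t^Tf(s,Z_s)\dd s-\Gamma\Big],\qquad \Gamma:=\sum_{i=1}^nc(\tau_i)\xi_i^\gamma+c_*X_T^\gamma.
\end{gather*}
Let $m(t):=\min_{[t,T]}c$. This function is either $c$ or a constant, and it is smooth and nondecreasing. By H\"older's inequality,
\begin{equation}\label{holder}
\min_{\substack{\xi_i\ge0\\ \xi_0+\dots+\xi_n=x}}\Big\{c_*\xi_0^\gamma+m(t)\sum_{i=1}^n\xi_i^\gamma\Big\}=A_n(t)x^\gamma,\qquad A_n(t):=\big(c_*^{-q}+n\,m(t)^{-q}\big)^{-1/q}.
\end{equation}
The substitution $w(t,x)=e^{-\rho t}v(t,e^{rt}x)$ multiplies each entry of \eqref{vi} by a positive factor, and turns \eqref{vi}--\eqref{bc} into
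\begin{gather}
\min\Big\{-\sup_{z\ge0}\cL^zw^n,\ w^n-\cN w^{n-1},\ -w^n_{xx}\Big\}=0,\label{viw}\\
w^n(T,x)=-A_n(T)x^\gamma,\qquad w^n(t,0)=0,\label{bcw}
\end{gather}
where
\[
\cL^zw:=w_t+b(t,z)w_x+\tfrac12\sigma_t^2z^2w_{xx}+f(t,z),\qquad
\cN w(t,x):=\max_{0\le\xi\le x}\{w(t,x-\xi)-c(t)\xi^\gamma\}.
\]
From now on, sub- and supersolutions refer to \eqref{viw}. By \eqref{ahat}, for smooth $\varphi$,
\begin{equation}\label{range}
\sup_{z\in\RR}\cL^z\varphi=\max_{0\le z\le\bar z}\cL^z\varphi\ \text{ where }\varphi_{xx}\le0,\qquad
\lim_{z\to\infty}\cL^z\varphi=\infty\ \text{ where }\varphi_{xx}>0.
\end{equation}
Hence $w$ is a supersolution if and only if, for all $n$, we have $w^n\ge\cN w^{n-1}$, and $\cL^zw^n\le0$ in the viscosity sense for each fixed $z>0$.

Let $W^n(t,x)$ be the supremum of $J$ over the admissible controls that are adapted to the increments of $B$ after $t$, and let $W^n(T,x):=-A_n(T)x^\gamma$. Lemma \ref{verif} will show that this restriction on the controls costs nothing.

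\subsection{Auxiliary results}

\begin{lemma}\label{bounds}\hfill
\begin{enumerate}[label=\roman*)]
\item $0\le W^n(t,x)+A_n(t)x^\gamma\le\bar a(e^{-\rho t}-e^{-\rho T})$.
\item There is a function $\omega$ with $\omega(0+)=0$ such that $\EE\int_\theta^Tf(s,Z_s)\dd s\le\omega(\delta)$ for every admissible control, every $\delta>0$, and every stopping time $\theta\in[t,T]$ with $X_\theta\le\delta$ on $\{\theta<T\}$.
\end{enumerate}
In particular, $W$ satisfies \eqref{bcw}.
\end{lemma}

\begin{proof}
i) For the lower bound, take $Z=0$ and pay all bonuses, in the amounts given by \eqref{holder}, at a fixed time at which $c$ is close to $m(t)$. For the upper bound, \eqref{holder} gives $\Gamma\ge A_n(t)(X_T+\sum_i\xi_i)^\gamma$. Since $b\ge0$, we have $\EE[X_T+\sum_i\xi_i]\ge x$, and Jensen's inequality gives $\EE\Gamma\ge A_n(t)x^\gamma$. Finally, $f(s,z)\le\rho\bar ae^{-\rho s}$.

ii) By \eqref{ahat}, $b(s,z)\le\Theta|\sigma_sz|$ with $\Theta:=\bar a/\sigma$. For $S>0$ we have $1\le\frac12(S+\frac1S)$, and therefore
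\[
b+\frac b{2S}-\frac{\sigma_s^2z^2}{8S^3}\le\frac{\bar bS}2+\frac bS-\frac{b^2}{8\Theta^2S^3}\le KS,\qquad K:=\frac{\bar b}2+2\Theta^2.
\]
Take $S=\sqrt{X_s+\delta}$. As $X$ only jumps down, It\^o's formula shows that
\[
e^{K(T-s)}\sqrt{X_s+\delta}+\int_t^sb(u,Z_u)\dd u
\]
is a supermartingale. Thus $\EE\int_\theta^Tb(s,Z_s)\dd s\le e^{KT}\sqrt{2\delta}$. For every $\e>0$ we have $\hat a\le\e+\bar ah(\hat a)/h(\e)$, so $f\le\rho\e+C_\e b$. Take $\omega(\delta):=\inf_{\e>0}\{\rho\e T+C_\e e^{KT}\sqrt{2\delta}\}$.

Finally, ii) with $\theta=t$ gives $W^n(t,0)\le0$, and i) gives the reverse inequality.
\end{proof}

The following consequence of i) and Minkowski's inequality is used twice.
\begin{quote}
$(\ast)$ Consider a control with initial state $x\le R$ whose payoff is within $1$ of $W^n(t,x)$. Then $\EE\Gamma$ is bounded in terms of $R$. Hence, for $\delta\le1$, raising $X_T$ by at most $\delta$ and each $c(\tau_i)$ by a factor of at most $1+\delta$ raises $\EE\Gamma$ by at most $C_R\delta$.
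\end{quote}

\begin{lemma}\label{cont}
Each $W^n$ is continuous on $[0,T]\times[0,\infty)$.
\end{lemma}

\begin{proof}
Continuity at $t=T$ follows from Lemma \ref{bounds} i). Let $(t,x)$ and $(t',x')$ lie in a fixed compact subset of $[0,T)\times[0,\infty)$. Fix $\delta\in(0,1)$ and a $\delta$-optimal control at $(t,x)$. We move it to $(t',x')$.

Let $s\mapsto s'$ be the increasing affine map of $[t,T]$ onto $[t',T]$, and let $\mu$ be its slope. Our control is a functional of the Brownian increments after $t$, so we may drive it by the Brownian motion $s\mapsto\mu^{-1/2}(B_{s'}-B_{t'})$ without changing its payoff. From $(t',x')$, use $Z'_{s'}:=\mu^{-1/2}e^{r(s'-s)}Z_s$ and pay $\xi_i$ at time $\tau_i'$. Call the resulting state $X'$. The processes $X_s$ and $X'_{s'}$ have the same stochastic integral and the same jumps. By \eqref{ahat} and continuity, $\sup_z|\hat a(\lambda z)-\hat a(z)|\to0$ as $\lambda\to1$. So if the two initial points are close enough, independently of the control, then for all $s\in[t,T]$
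\[
|X'_{s'}-X_s|\le\delta,\qquad \Big|\int_{t'}^{s'}f(u,Z'_u)\dd u-\int_t^sf(u,Z_u)\dd u\Big|\le\delta,\qquad c(s')\le(1+\delta)c(s).
\]

To restore the state constraint, let $\theta:=\inf\{s:X'_{s'}\le0\}\wedge T$. On $\{\theta<T\}$, scale down any bonuses paid at $\theta'$ so that the state lands at $0$, and afterwards use $Z'=0$ and zero bonuses. The new control is admissible. Its bonuses are at most $\xi_i$ and its final state is at most $X_T+\delta$. Moreover $X_\theta\le\delta$ on $\{\theta<T\}$, so Lemma \ref{bounds} ii) bounds the reward lost after $\theta$. With $(\ast)$, we obtain
\[
W^n(t',x')\ge W^n(t,x)-\omega(\delta)-C\delta.
\]
Exchanging the two points completes the proof.
\end{proof}

We next express the inequality $\cL^zu\le0$ in a form that survives averaging. It is the analogue of the classical asymptotic mean value property of superharmonic functions. Fix $z>0$ and $x>0$, let $\pi_x$ be the projection of $\RR$ onto $[0,2x]$, and set
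\begin{align*}
\Xi^{t,x}_s&:=x+\int_t^sb(l,z)\dd l+\int_t^s\sigma_lz\dd B_l,\\
P_\delta u(t,x)&:=\EE\, u\big(t+\delta,\pi_x(\Xi^{t,x}_{t+\delta})\big)+\int_t^{t+\delta}f(s,z)\dd s.
\end{align*}
We have $\EE\sup_{t\le s\le t+\delta}|\Xi^{t,x}_s-x|^4=O(\delta^2)$. So $\Xi^{t,x}$ leaves a given neighbourhood of $x$ by time $t+\delta$ with probability $O(\delta^2)$, and Taylor's formula gives $P_\delta\varphi=\varphi+\delta\cL^z\varphi+o(\delta)$ for smooth $\varphi$. Consequently, for continuous $u$, the inequality
\begin{equation}\label{mv}
u(t,x)\ge P_\delta u(t,x)-C\delta^2\quad\text{for all small }\delta>0
\end{equation}
implies $\cL^z\varphi(t,x)\le0$ for every smooth $\varphi$ touching $u$ from below at $(t,x)$.

\begin{lemma}\label{super}
$W$ is a supersolution.
\end{lemma}

\begin{proof}
A bonus can be paid immediately, so $W^n\ge\cN W^{n-1}$. It remains to prove \eqref{mv} for $W^n$. On $[t,t+\delta)$ pay nothing and use $Z=z$, switching to $Z=0$ if $X$ reaches $0$ or $2x$. Take a finite grid in $[0,2x]$ that contains $0$ and has mesh $\e$, and choose an $\e$-optimal control from each grid point at time $t+\delta$. Round $X_{t+\delta}$ down to the grid and continue with the corresponding control. The rounding error is carried unchanged to $T$. It is nonnegative, so admissibility is preserved, and by $(\ast)$ it costs $O(\e)$. The chosen controls are independent of $\mathcal F_{t+\delta}$. Letting $\e\to0$ and using Lemma \ref{cont}, we get
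\[
W^n(t,x)\ge\EE\Big[\int_t^{t+\delta}f(s,Z_s)\dd s+W^n(t+\delta,X_{t+\delta})\Big].
\]
The switch occurs with probability $O(\delta^2)$, so the right side is $P_\delta W^n(t,x)+O(\delta^2)$.
\end{proof}

The rest of the proof depends on the next lemma.

\begin{lemma}[Averaging]\label{smooth}
Let $u$ be continuous on $[0,T)\times[0,\infty)$, and suppose that $\cL^zu\le0$ in the viscosity sense for each $z>0$. Let $\kappa_\e$ be a smooth probability density with compact support in $(0,\e)^2$, and define on $[0,T-\e)\times[0,\infty)$
\[
u_{s,\zeta}(t,x):=e^{\rho s}u(t+s,e^{-rs}x+\zeta),\qquad u_\e:=\iint u_{s,\zeta}\,\kappa_\e(s,\zeta)\dd s\dd\zeta.
\]
Then $u_\e$ is smooth, $u_\e\to u$ locally uniformly, and $\cL^zu_\e\le0$ for all $z\in\RR$. Both $u_\e$ and $u$ are concave in $x$ and nonincreasing in $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: the viscosity inequality implies \eqref{mv}.} Fix $z>0$, a point $(t_0,x_0)$ with $x_0>0$, and $t_1=t_0+\delta<T$ with $\bar b\delta\le x_0/2$. Let $M$ bound $|u|$ on $Q:=[t_0,t_1]\times[0,2x_0]$. With $K:=(2M+\bar a)(2/x_0)^4$, define
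\[
\psi(t,x):=\EE\Big[u\big(t_1,\pi_{x_0}(\Xi^{t,x}_{t_1})\big)-K\big(\Xi^{t,x}_{t_1}-x_0\big)^4\Big]+\int_t^{t_1}f(s,z)\dd s.
\]
The expectation is a Gaussian convolution. Thus $\psi$ is continuous on $Q$, and for $t<t_1$ it is smooth with $\cL^z\psi=0$. Clearly $\psi\le u$ on the side $t=t_1$. On the sides $x\in\{0,2x_0\}$, Jensen's inequality gives $\psi\le M+\bar a-K(x_0/2)^4=-M\le u$.

Suppose that $u(t_0,x_0)<\psi(t_0,x_0)$. Then, for small $\lambda>0$, the function $u-\psi+\lambda/(t-t_0)$ has a negative minimum in the interior of $Q$. The viscosity inequality at that point reads $\lambda/(t-t_0)^2\le0$, which is false. Hence $u(t_0,x_0)\ge\psi(t_0,x_0)$. This is \eqref{mv} at $(t_0,x_0)$, with a constant $C$ that depends on $u$ only through $M$.

\emph{Step 2: averaging.} Replacing $t$ by $t+s$ multiplies $b$ and $\sigma_t$ by $e^{-rs}$, and $f$ by $e^{-\rho s}$. So, for smooth $\varphi$,
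\[
\cL^z\varphi_{s,\zeta}(t,x)=e^{\rho s}(\cL^z\varphi)(t+s,e^{-rs}x+\zeta).
\]
Therefore $\cL^zu_{s,\zeta}\le0$ in the viscosity sense for $t<T-\e$. The functions $u_{s,\zeta}$ are locally bounded, uniformly in $(s,\zeta)$. By Step 1, at any given point with $x>0$ they satisfy \eqref{mv} with a common constant and a common range of $\delta$. Since $P_\delta$ is affine, $u_\e$ satisfies \eqref{mv} as well. The formula
\[
u_\e(t,x)=\iint e^{\rho(t'-t)}u(t',x')\,\kappa_\e\big(t'-t,\,x'-e^{-r(t'-t)}x\big)\dd t'\dd x'
\]
shows that $u_\e$ is smooth, up to $t=0$ and $x=0$. Hence $\cL^zu_\e\le0$ pointwise for every $z>0$. By \eqref{range}, $\partial_{xx}u_\e\le0$ and the inequality extends to all $z\in\RR$. For $z=0$ it says that $\partial_tu_\e\le0$. Finally, $u_\e\to u$ locally uniformly because $u$ is continuous, so $u$ inherits concavity and monotonicity.
\end{proof}

Given a control with $n$ bonuses, put $\tau_0:=t$ and $\tau_{n+1}:=T$. On $[\tau_i,T]$, let $X^i$ be the state with only the first $i$ bonuses deducted. It is continuous, and $X^i\ge X$.

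\begin{lemma}[Verification]\label{verif}
Let $w$ be a supersolution satisfying \eqref{bcw}, and let $\nu$ be any admissible control at $(t,x)$ with $n$ bonuses. Define the loss at the $i$-th bonus by
\[
\Delta_i:=w^{n-i+1}(\tau_i,X^{i-1}_{\tau_i})-\big[w^{n-i}(\tau_i,X^{i-1}_{\tau_i}-\xi_i)-c(\tau_i)\xi_i^\gamma\big].
\]
Then $\Delta_i\ge(w^{n-i+1}-\cN w^{n-i})(\tau_i,X^{i-1}_{\tau_i})\ge0$, and for every stopping time $\theta\in[t,\tau_1]$,
\begin{equation}\label{ver}
J(\nu)\le\EE\Big[\int_t^\theta f(s,Z_s)\dd s+w^n(\theta,X^0_\theta)-\sum_{i=1}^n\Delta_i\Big].
\end{equation}
In particular, $J(\nu)\le w^n(t,x)$.
\end{lemma}

\begin{proof}
The bounds on $\Delta_i$ follow from the definition of $\cN$. By the monotonicity and concavity in Lemma \ref{smooth},
\[
-A_j(T)x^\gamma\le w^j(t,x)\le w^j(0,x)\le C(1+x).
\]
So $|w^j|$ and $|w^j_\e|$ are at most $C(1+x^\gamma)$. Set $\theta_0:=\theta$ and $\theta_i:=\tau_i$ for $i\ge1$. We claim that, for $0\le i\le n$,
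\[
\EE\Big[w^{n-i}(\tau_{i+1},X^i_{\tau_{i+1}})-w^{n-i}(\theta_i,X^i_{\theta_i})+\int_{\theta_i}^{\tau_{i+1}}f(s,Z_s)\dd s\Big]\le0.
\]
Take $T_1<T-\e$. On $\{\theta_i<T_1\}$, apply It\^o's formula to $w^{n-i}_\e(s,X^i_s)$ between $\theta_i$ and $\tau_{i+1}\wedge T_1$, localize, and use $\cL^{Z_s}w^{n-i}_\e\le0$. Since $\EE\sup_s(X^0_s)^\gamma<\infty$, dominated convergence lets us remove the localization, then let $\e\to0$, and then let $T_1\to T$. This proves the claim. Summing it over $i$ and using $w^0(T,x)=-c_*x^\gamma$ gives \eqref{ver}. The last assertion is the case $\theta=t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.1}

By Lemmas \ref{bounds}--\ref{super}, $W$ is a continuous supersolution satisfying \eqref{bcw}. Lemma \ref{verif} with $w=W$ shows that no admissible control does better than $W^n$. Hence
\begin{equation}\label{WV}
W^n(t,x)=e^{-\rho t}V^n(t,e^{rt}x),
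\end{equation}
and Lemma \ref{bounds} i) gives \eqref{decay}.

\medskip\noindent\emph{The subsolution property.}
Suppose that $\varphi$ touches $W^n$ from above at $(t,x)$ and that all three entries of \eqref{viw} are positive there. After adding to $\varphi$ the fourth power of the distance to $(t,x)$, we may assume that the contact is strict. For $Q:=[t,t+\delta]\times[x-\delta,x+\delta]$, let $\partial^*Q$ be the union of the terminal and lateral sides. By continuity and \eqref{range}, there are $\delta,\beta>0$ such that $Q\subset[0,T)\times(0,\infty)$,
\[
\sup_{z\in\RR}\cL^z\varphi\le0,\quad W^n\le\varphi,\quad W^n-\cN W^{n-1}\ge\beta\quad\text{on }Q,\qquad W^n\le\varphi-\beta\quad\text{on }\partial^*Q.
\]
Given an admissible control, let $\theta$ be the minimum of $\tau_1$ and the time at which $(s,X^0_s)$ reaches $\partial^*Q$. Either $(\theta,X^0_\theta)\in\partial^*Q$, or the first bonus is paid in $Q$ and $\Delta_1\ge\beta$. So \eqref{ver} and It\^o's formula give
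\[
J(\nu)\le\EE\Big[\int_t^\theta f(s,Z_s)\dd s+\varphi(\theta,X^0_\theta)\Big]-\beta\le\varphi(t,x)-\beta=W^n(t,x)-\beta.
\]
Taking the supremum over $\nu$ gives a contradiction.

\medskip\noindent\emph{Uniqueness.}
Let $u$ solve \eqref{viw}--\eqref{bcw}, with $u^N(0,x)/x\to-\infty$. Lemma \ref{verif} gives $u\ge W$. For the reverse inequality we apply comparison on rectangles, Lemma \ref{comp} below, twice.

First we compare $u$ with the tangent lines of $\bar ae^{-\rho t}-A_n(t)x^\gamma$. For $\lambda\ge0$ let $C_\lambda:=\max_{\xi\ge0}(\lambda\xi-\xi^\gamma)$, so that $\max_{\xi\ge0}(\lambda\xi-a\xi^\gamma)=C_\lambda a^{-q}$ for $a>0$. The tangent line of slope $-\lambda$ is
\[
\ell^n_\lambda(t,x):=\bar ae^{-\rho t}-\lambda x+C_\lambda\big(c_*^{-q}+n\,m(t)^{-q}\big).
\]
The family $\ell_\lambda$ is a smooth supersolution. Indeed, $\cL^z\ell^n_\lambda\le f(t,z)-\rho\bar ae^{-\rho t}\le0$, because $m$ is nondecreasing and $b\ge0$, and $\cN\ell^{n-1}_\lambda\le\ell^{n-1}_\lambda+C_\lambda c(t)^{-q}\le\ell^n_\lambda$. It dominates $u$ at $t=T$ and at $x=0$. For large $R$, the inequalities $u^j\ge\cN u^{j-1}\ge u^{j-1}$ and monotonicity in time give
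\[
u^n(t,R)\le u^N(0,R)\le-\lambda R\le\ell^n_\lambda(t,R).
\]
Lemma \ref{comp} therefore yields $u^n\le\inf_\lambda\ell^n_\lambda=\bar ae^{-\rho t}-A_n(t)x^\gamma$.

Now let $\delta\in(0,1)$ and $w:=(1-\delta)W+\delta\ell_0$. This is a supersolution, since $\ell_0$ is smooth, $\cL^z$ is affine and $\cN$ is convex. It dominates $u$ at $t=T$ and at $x=0$. Since $A_n(t)\ge A_N(0)>0$, for large $R$ we also have
\[
u^n(t,R)\le\bar a-A_n(t)R^\gamma\le-(1-\delta)A_n(t)R^\gamma\le w^n(t,R).
\]
By Lemma \ref{comp}, $u\le w$. Letting $\delta\to0$ gives $u\le W$.\qed

\subsection{Proof of Theorem \ref{main}.2}

By Lemmas \ref{super} and \ref{smooth}, $W^n(t,\cdot)$ is concave. By \eqref{WV}, so is $V^n(t,\cdot)$.\qed

\subsection{Proof of Theorem \ref{main}.3}

The function $\Phi(\eta):=V^{n-1}(t,y-\eta)-(1+k)\eta^\gamma$ is continuous and strictly concave on $[0,y]$, so it has a unique maximizer $\eta^*$. Lemma \ref{bounds} gives $V^{n-1}(t,0)=0$ and $V^{n-1}(t,\e)\ge-C\e^\gamma$. As $\gamma>1$, for small $\e>0$,
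\[
\Phi(y-\e)-\Phi(y)\ge(1+k)\big(y^\gamma-(y-\e)^\gamma\big)-C\e^\gamma>0.
\]
Thus $\eta^*<y$. The function $\Psi(\eta):=\partial_y^+V^{n-1}(t,y-\eta)+\gamma(1+k)\eta^{\gamma-1}$ is increasing, and for $\eta>0$ it is minus the left derivative of $\Phi$. So $\Psi>0$ on $(\eta^*,y]$, and if $\eta^*>0$ then $\Psi\le\Psi(\eta^*)\le0$ on $[0,\eta^*]$. This proves \eqref{eta}.

For an optimal control, \eqref{ver} with $w=W$ and $\theta=t$ forces every $\Delta_i$ to vanish almost surely. Hence each bonus is paid in the intervention region and attains the maximum defining $\cN$.\qed

\subsection{Comparison principle}

\begin{lemma}[Comparison]\label{comp}
Let $u$ be a subsolution, $w$ a supersolution, and $R>0$. Suppose that, for all $n$, $u^n\le w^n$ on the sides $t=T$, $x=0$ and $x=R$ of $[0,T]\times[0,R]$. Then $u^n\le w^n$ on this rectangle for all $n$.
\end{lemma}

\begin{proof}
Otherwise, let $n$ be the least index for which the conclusion fails. Put $\chi(t,x):=1/t+R^2-x^2$. For small $\delta>0$, the function $u^n-w^n-\delta\chi$ is positive somewhere in $(0,T]\times[0,R]$. The set $D$ on which it is nonnegative is a compact subset of $(0,T)\times(0,R)$, and the function vanishes on $\partial D$.

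Let $\varphi:=w^n_\e+\delta\chi$, with $w^n_\e$ from Lemma \ref{smooth}. For small $\e$, uniform convergence shows that $u^n-\varphi$ attains its maximum over $D$ at an interior point. At that point, using $b\ge0$, $\chi_x\le0$ and the minimality of $n$,
\[
\sup_{z\ge0}\cL^z\varphi\le-\delta/t^2,\qquad u^n>w^n\ge\cN w^{n-1}\ge\cN u^{n-1},\qquad\varphi_{xx}\le-2\delta.
\]
All three entries of \eqref{viw} are positive, which is impossible for a subsolution.
\end{proof}

\section{Proof of Proposition \ref{nonunique}}\label{app:ex}

The subsolution inequality holds automatically wherever a function is affine in $x$. We therefore replace the tail of $W^N$ by a tangent line. Since $h(a)\ge h'(0)a$, we can choose $\lambda_0$ so large that $\lambda(t):=\lambda_0/(T-t)$ satisfies $f(t,z)\le\lambda(t)b(t,z)$ for all $t<T$ and all $z$. Set $u(T,\cdot):=W^N(T,\cdot)$ and
\[
u(t,x):=\max_{0\le\xi\le x}\big\{W^N(t,x-\xi)-\lambda(t)\xi\big\},\qquad t<T.
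\]
Then $W^N\le u\le\bar a$ and $u(t,0)=0$. Also $u(0,x)\ge-\lambda(0)x$, so $u\ne W^N$. We show that $(W^0,\dots,W^{N-1},u)$ solves \eqref{viw}.

For $t<T$, the function $u$ is continuous and nonincreasing in $t$. It is concave in $x$, because $u(t,x)+\lambda(t)x$ is the running maximum of the concave function $G(t,x):=W^N(t,x)+\lambda(t)x$. Let $O$ be the relatively open set of points $(t,x)$ such that $G(t,x')>G(t,x)$ for some $x'>x$. On $O$ we have $u=W^N$, so \eqref{viw} holds there. For each $R$, the set $O$ contains $[t,T)\times[0,R]$ when $t$ is close to $T$. Hence $u$ is continuous up to $T$.

Now let $(t,x)\notin O$, with $t<T$ and $x>0$. Then $u(t,\cdot)$ has slope $-\lambda(t)$ on $[x,\infty)$. If $\varphi$ touches $u$ from below at $(t,x)$, then $\varphi_t\le0$, $\varphi_x\le-\lambda(t)$ and $\varphi_{xx}\le0$, so $\cL^z\varphi\le f-\lambda b\le0$. Together with $u\ge W^N\ge\cN W^{N-1}$, this is the supersolution inequality.

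Suppose that $\varphi$ touches $u$ from above at $(t,x)$. If $u(t,x)=W^N(t,x)$, then $\varphi$ also touches $W^N$ from above, and the subsolution inequality is inherited. Otherwise the running maximum is constant near $x$. Then $u(t,\cdot)$ is affine near $x$, and $-\varphi_{xx}\le0$.\qed

\begin{thebibliography}{99}

\bibitem{ABEH} Alvarez, G.~A., Bayraktar, E., Ekren, I., and Huang, L. (2024). Sequential optimal contracting in continuous time. arXiv:2411.04262.

\bibitem{AEH} Alvarez, G.~A., Ekren, I., and Huang, L. (2025). Contracting with discretionary bonuses. arXiv:2511.23424.

\bibitem{BJ} Barles, G. and Jakobsen, E.~R. (2002). On the convergence rate of approximation schemes for Hamilton--Jacobi--Bellman equations. \emph{M2AN Math. Model. Numer. Anal.}, 36:33--54.

\bibitem{BDE} Bayraktar, E., Ding, H., and Ekren, I. (2026). Target-generated Dirichlet problems in state-constrained stochastic control. arXiv:2610.05687.

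\bibitem{BS} Bayraktar, E. and S\^{\i}rbu, M. (2013). Stochastic Perron's method for Hamilton--Jacobi--Bellman equations. \emph{SIAM J. Control Optim.}, 51:4274--4294.

\bibitem{BCS} Belak, C., Christensen, S., and Seifried, F.~T. (2017). A general verification result for stochastic impulse control problems. \emph{SIAM J. Control Optim.}, 55:627--649.

\bibitem{BEI} Bouchard, B., Elie, R., and Imbert, C. (2010). Optimal control under stochastic target constraints. \emph{SIAM J. Control Optim.}, 48:3501--3531.

\bibitem{BN12} Bouchard, B. and Nutz, M. (2012). Weak dynamic programming for generalized state constraints. \emph{SIAM J. Control Optim.}, 50:3344--3373.

\bibitem{BN16} Bouchard, B. and Nutz, M. (2016). Stochastic target games and dynamic programming via regularized viscosity solutions. \emph{Math. Oper. Res.}, 41:109--124.

\bibitem{BT} Bouchard, B. and Touzi, N. (2011). Weak dynamic programming principle for viscosity solutions. \emph{SIAM J. Control Optim.}, 49:948--962.

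\bibitem{BDV} Bovo, A., De Angelis, T., and Villeneuve, S. (2026). A continuous-time dynamic contracting problem with limited liability and finite horizon. arXiv:2609.18287.

\bibitem{CPT} Cvitani\'c, J., Possama\"{\i}, D., and Touzi, N. (2018). Dynamic programming approach to principal--agent problems. \emph{Finance Stoch.}, 22:1--37.

\bibitem{EN} Ekren, I. and Nadtochiy, S. Optimal contract design without martingale representation. arXiv:2612.40115.

\bibitem{FV} Fleming, W.~H. and Vermes, D. (1989). Convex duality approach to the optimal control of diffusions. \emph{SIAM J. Control Optim.}, 27:1136--1155.

\bibitem{HM} Holmstr\"om, B. and Milgrom, P. (1987). Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica}, 55:303--328.

\bibitem{Ish} Ishii, H. (1995). On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions. \emph{Funkcial. Ekvac.}, 38:101--120.

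\bibitem{Kry} Krylov, N.~V. (2000). On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields}, 117:1--16.

\bibitem{PT} Possama\"{\i}, D. and Touzi, N. (2020). Is there a golden parachute in Sannikov's principal--agent problem? arXiv:2007.05529.

\bibitem{San} Sannikov, Y. (2008). A continuous-time version of the principal--agent problem. \emph{Rev. Econom. Stud.}, 75:957--984.

\end{thebibliography}
\end{document}
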